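\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}}
\newcommand{\cn}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
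\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of a classification of KMS states]{A short proof of the classification of KMS states on C*-algebras of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Castro classified the KMS states for generalized gauge actions on the Kajiwara--Watatani algebra $\CO_\Gamma$ of a contractive iterated function system $\Gamma$ and on its Toeplitz extension $\CT_\Gamma$. We give a short proof of this classification that does not use the Ruelle--Perron--Frobenius theorem. The main step is one inequality, obtained from bounded distortion, which bounds every subinvariant measure from below by a multiple of an eigenmeasure of the Ruelle operator. It shows that there is no KMS state when $\beta$ is less than the critical value $\beta_c$, and exactly one when $\beta=\beta_c$. The case $\beta>\beta_c$ reduces to a geometric series.
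\end{abstract}

\maketitle

\section{Introduction}

Kajiwara and Watatani \cite{KW1} attached a Cuntz--Pimsner algebra $\CO_\Gamma$ to an iterated function system $\Gamma=(\gamma_1,\ldots,\gamma_d)$ with attractor $K$. The KMS states for its gauge action were determined in \cite{IKW,KW2}, under conditions on the points where two of the maps agree. There is a phase transition at $\beta=\log d$, and for larger $\beta$ the extreme KMS states correspond to the branched points. Mampusti, Mundey and Seaton \cite{MMS} have recently treated the gauge action under a different hypothesis, the existence of a finite Markov partition.

Generalized gauge actions, which depend on a potential, were studied for systems without branching in \cite{Ex,KR}, among other places. De Castro \cite[Theorem~4.18]{dC} allowed both a potential and branched points, and included the Toeplitz algebra $\CT_\Gamma$. His proof starts from the Laca--Neshveyev correspondence between KMS states and subinvariant measures \cite{LN}. It then uses the Ruelle--Perron--Frobenius theorem and the analyticity of the pressure from \cite{FL}, the decomposition of a KMS state into parts of finite and infinite type, an analysis of point masses, and two computations taken from \cite{IKW,KW2}.

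The goal of this paper is a simpler proof of de Castro's theorem (Theorem~\ref{thm:KMS} below). From the list above we keep only the correspondence of \cite{LN}. The two computations are proved here in a few lines each, and the other ingredients are not needed. The obstacle in the problem is that subinvariance refers to an operator $\CS$ which differs from the Ruelle operator $\CL$ at the branched values and does not preserve continuity. However, all powers of $\CS$ and $\CL$ agree on the set $U$ of points whose orbits avoid the branched values. Integrating a distortion estimate over $U$, we find that every subinvariant measure $\tau$ satisfies
\[
\rho^n\,\tau(U)\,\mu(a)\leq M\,\tau(a)+o(1)\qquad(a\in C(K)_+,\ n\to\infty),
\]
where $\rho$ is the spectral radius of $\CL$, $\mu$ is an eigenmeasure and $M$ is a constant. The escape condition gives $\tau(U)>0$ for $\tau\neq0$, so $\rho\leq1$. If $\rho=1$, then $\tau$ dominates a multiple of $\mu$, and subtracting the largest such multiple leaves nothing.

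Several of our tools are classical. The construction of $\mu$ by a fixed point theorem and the distortion estimate come from the thermodynamic formalism \cite{Bow}. Bounded distortion is known to give uniqueness of eigenmeasures, see \cite{Wal} and \cite[Section~5]{CLS}, and subtracting a largest multiple is a standard device in Perron--Frobenius theory and potential theory. The geometric series for $\beta>\beta_c$ is used in the same way in \cite{LN,IKW,AHR,dC}. What we add is the direct application of the distortion estimate to subinvariant measures for $\CS$, through the set $U$.

One degenerate case needs a correction. When a branched value is an isolated point of $K$, the description in \cite{dC} of the extreme KMS states on $\CO_\Gamma$ by the set $B$ of branched points can fail (Example~\ref{ex:isolated}). We prove it with a subset $B_0\subseteq B$ in place of $B$, and $B_0=B$ outside this case.

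Section~\ref{sec:prelim} fixes the notation, computes the covariance ideal and states the result of Laca and Neshveyev. The generalized gauge action is constructed in Section~\ref{sec:action}, and its KMS states are classified in Section~\ref{sec:KMS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Iterated function systems}

Throughout, $K$ is a non-empty compact metric space, scaled to have diameter at most $1$, and $\Gamma=(\gamma_1,\ldots,\gamma_d)$ is a \emph{contractive iterated function system with attractor $K$}, with $d\geq2$. This means that the maps $\gamma_j:K\to K$ have a common Lipschitz constant $c\in(0,1)$ and that $K=\bigcup_j\gamma_j(K)$. For a word $w=(j_1,\ldots,j_n)$ we put $|w|=n$ and $\gamma_w=\gamma_{j_n}\circ\cdots\circ\gamma_{j_1}$, the empty word giving the identity. The set $\gamma_w(K)$ has diameter at most $c^{|w|}$.

\begin{definition}
Let $e(x,y)=\#\{j\mid\gamma_j(y)=x\}$. If $e(x,y)\geq2$, then $x$ is a \emph{branched point} and $y$ is a \emph{branched value}. We write $B$ for the set of branched points, $C$ for the set of branched values, and
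\[
B_0=\{x\in K\mid e(x,y)\geq2\text{ for some }y\text{ that is not isolated in }K\}.
\]
We always assume the \emph{finite branch condition}, namely that $C$ is finite.
\end{definition}

\begin{definition}
The \emph{orbit} of $x\in K$ is $O(x)=\{\gamma_w(x)\mid w\text{ a finite word}\}$. Put
\[
U=\{x\in K\mid O(x)\cap C=\emptyset\}=K\setminus\bigcup_w\gamma_w^{-1}(C).
\]
The \emph{escape condition} requires that every orbit meet $U$.
\end{definition}

The set $U$ is Borel, it is disjoint from $C$, and $\gamma_j(U)\subseteq U$ for all $j$.

\begin{remark}\label{rem:isolated}
Every $y\in K$ lies in sets $\gamma_w(K)$ with $|w|$ arbitrarily large. So if $y$ is isolated, then $\gamma_w(K)=\{y\}$ for some $w$. This cannot happen if the maps are injective and $K$ has more than one point. Under the escape condition it cannot happen for $y\in C$, because $y$ would belong to every orbit and $U$ would be empty. In both situations $B_0=B$.
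\end{remark}

\subsection{Cuntz--Pimsner algebras}

Let $X$ be a right Hilbert module over a C*-algebra $A$. We write $\CB(X)$ for its adjointable operators and $\CK(X)$ for the closed span of the operators $\theta_{\xi,\eta}:\zeta\mapsto\xi\langle\eta,\zeta\rangle$. Suppose that $X$ is a C*-correspondence with faithful left action $\phi:A\to\CB(X)$, and let $J_X=\phi^{-1}(\CK(X))$. The Toeplitz algebra $\CT_X$ is universal for a copy of $A$ and an $A$-bimodule map $\psi:X\to\CT_X$ with $\psi(\xi)^*\psi(\eta)=\langle\xi,\eta\rangle$. The Cuntz--Pimsner algebra $\CO_X$ is the quotient in which every $a\in J_X$ is identified with the image of $\phi(a)$ under the homomorphism $\theta_{\xi,\eta}\mapsto\psi(\xi)\psi(\eta)^*$; see \cite{Pim}.

\subsection{Kajiwara--Watatani algebras}

Let $\CG\subseteq K\times K$ be the union of the closed sets $\{(\gamma_j(y),y)\mid y\in K\}$, and let $\CG_y=\{\gamma_1(y),\ldots,\gamma_d(y)\}$. By the pasting lemma, a function $g$ on $\CG$ is continuous if and only if $y\mapsto g(\gamma_j(y),y)$ is continuous for each $j$. Following \cite{KW1}, take $A=C(K)$ and $X=C(\CG)$, with $(\phi(a)\xi b)(x,y)=a(x)\xi(x,y)b(y)$ and
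\[
\langle\xi,\eta\rangle(y)=\sum_{j=1}^d\overline{\xi(\gamma_j(y),y)}\,\eta(\gamma_j(y),y)=\sum_{x\in\CG_y}e(x,y)\,\overline{\xi(x,y)}\,\eta(x,y).
\]
The module norm is equivalent to the supremum norm, so $X$ is a separable C*-correspondence. Its left action is unital and faithful. We write $\CO_\Gamma=\CO_X$ and $\CT_\Gamma=\CT_X$.

Let $X_y$ be the Hilbert space of functions on $\CG_y$ with weights $e(\cdot,y)$. It has dimension at most $d$, and $\xi\mapsto\xi(\cdot,y)$ maps $X$ onto it. Since $\langle T\xi,T\xi\rangle\leq\|T\|^2\langle\xi,\xi\rangle$, each $T\in\CB(X)$ induces an operator $T_y$ on $X_y$ with $\|T_y\|\leq\|T\|$. Denote by $\tr(T)$ the function on $K$ whose value at $y$ is the trace of $T_y$. If $\pi(g)\in\CB(X)$ is multiplication by $g\in C(\CG)$, then
\begin{equation}\label{eq:tr}
\|\tr(T)\|_\infty\leq d\|T\|,\qquad \tr(\theta_{\xi,\eta})=\langle\eta,\xi\rangle,\qquad \tr(\pi(g))(y)=\sum_{x\in\CG_y}g(x,y).
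\end{equation}

The next lemma is known: see \cite{KW1,KW2} for proper contractions, and \cite{MT} and \cite[Section~4]{IKW} for general versions.

\begin{lemma}\label{lem:ideal}
$J_X=\{a\in C(K)\mid a\text{ vanishes on }B_0\}$.
\end{lemma}

\begin{proof}
Both sides are closed ideals, so we need only consider $a\geq0$.

Suppose that $\phi(a)\in\CK(X)$. By \eqref{eq:tr}, $\tr(\phi(a))$ is continuous, and hence so is
\[
y\mapsto\sum_{j=1}^da(\gamma_j(y))-\tr(\phi(a))(y)=\sum_{x\in\CG_y}(e(x,y)-1)\,a(x).
\]
This function vanishes off the finite set $C$, and therefore at every non-isolated point. Thus $a$ vanishes on $B_0$.

Conversely, suppose that $a$ vanishes on $B_0$. Define $\xi_j(x,y)=\sqrt{a(x)}/e(x,y)$ if $x=\gamma_j(y)$, and $\xi_j(x,y)=0$ elsewhere on $\CG$. Then $\xi_j(\gamma_i(y),y)=\delta_{ij}\sqrt{a(\gamma_i(y))}$ except possibly at finitely many isolated points $y$, so $\xi_j\in X$. For $\zeta\in X$, the value of $\theta_{\xi_j,\xi_j}\zeta$ at $(x,y)$ is $a(x)\zeta(x,y)/e(x,y)$ if $x=\gamma_j(y)$, and $0$ otherwise. Hence $\phi(a)=\sum_j\theta_{\xi_j,\xi_j}$.
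\end{proof}

\subsection{KMS states on Cuntz--Pimsner algebras}

Let $A$ be unital and commutative, and let $X$ be a separable C*-correspondence over $A$ with unital faithful left action. By Kasparov's stabilization theorem there is a sequence $(u_k)$ in $X$ such that the operators $P_n=\sum_{k\leq n}\theta_{u_k,u_k}$ satisfy $P_n\leq1$ and $P_n\xi\to\xi$ for all $\xi\in X$. For a positive functional $\tau$ on $A$, the induced trace of \cite[Theorem~1.1]{LN} is
\[
\Tr_\tau(T)=\sum_k\tau(\langle u_k,Tu_k\rangle)\qquad(T\in\CB(X)_+).
\]

Let $D\in\CB(X)$ be positive and invertible, and suppose that it commutes with $\phi(A)$. The formulas $\sigma_t(a)=a$ and $\sigma_t(\psi(\xi))=\psi(e^{itD}\xi)$ define an action $\sigma$ of $\rn$ on $\CT_X$ and on $\CO_X$. We write $K_\beta(\CT_X)$ and $K_\beta(\CO_X)$ for the sets of $(\sigma,\beta)$-KMS states, which for $\beta=\infty$ are the ground states. For $a\in A_+$ put $(\CF_\beta\tau)(a)=\Tr_\tau(\phi(a)e^{-\beta D})$, and put $\CF_\infty=0$. The positive energy hypothesis of \cite{LN} holds, since the Arveson spectrum of every vector is contained in the spectrum of $D$. Their result therefore reads as follows.

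\begin{theorem}[{\cite[Theorems 2.1, 2.2 and 2.5]{LN}}]\label{thm:LN}
Let $\beta\in(0,\infty]$, and consider the following conditions on a state $\tau$ of $A$:
\begin{itemize}
\item[(K1)] $(\CF_\beta\tau)(a)=\tau(a)$ for all positive $a\in J_X$;
\item[(K2)] $(\CF_\beta\tau)(a)\leq\tau(a)$ for all positive $a\in A$.
\end{itemize}
Restriction to $A$ is an affine bijection from $K_\beta(\CT_X)$ onto the states satisfying \textup{(K2)}, and from $K_\beta(\CO_X)$ onto the states satisfying \textup{(K1)} and \textup{(K2)}.
\end{theorem}

A KMS state is of \emph{infinite type} if its restriction $\tau$ satisfies $\CF_\beta\tau=\tau$.

\section{The generalized gauge action}\label{sec:action}

Let $H=(h_1,\ldots,h_d)$ be continuous functions $K\to(1,\infty)$. We call $H$ \emph{compatible} if $h_i(x)=h_j(x)$ whenever $x=\gamma_i(y)=\gamma_j(y)$ for some $y$. The compatibility condition of \cite{dC} implies this one.

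For compatible $H$, the formula $h(\gamma_j(y),y)=h_j(\gamma_j(y))$ defines a function $h:\CG\to(1,\infty)$, which is continuous by the pasting lemma. As $\CG$ is compact, the operator $D=\pi(\log h)$ is positive and invertible. It commutes with $\phi(A)$, so Theorem~\ref{thm:LN} applies to it.

\begin{definition}
The \emph{generalized gauge action given by $H$} is the action $\sigma$ on $\CT_\Gamma$ and $\CO_\Gamma$ determined by $D=\pi(\log h)$.
\end{definition}

\section{KMS states on Kajiwara--Watatani algebras}\label{sec:KMS}

For a real function $f$ on $K$, let $\omega(f,t)=\sup\{|f(x)-f(y)|\mid\dist(x,y)\leq t\}$. We fix a compatible family $H$ as in Section~\ref{sec:action} and assume that each $\log h_j$ is \emph{Dini-continuous}, that is, $\int_0^1\omega(\log h_j,t)\,dt/t<\infty$. Functionals on $C(K)$ are identified with Borel measures, and $\tau(f)$ stands for $\int f\,d\tau$.

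For $\beta\in[0,\infty)$, define positive operators on the bounded Borel functions on $K$ by
\begin{align*}
\CL_\beta f(y)&=\sum_{j=1}^dh_j(\gamma_j(y))^{-\beta}f(\gamma_j(y)),\\
\CS_\beta f(y)&=\sum_{j=1}^d\frac{h_j(\gamma_j(y))^{-\beta}}{e(\gamma_j(y),y)}f(\gamma_j(y))=\sum_{x\in\CG_y}h(x,y)^{-\beta}f(x).
\end{align*}
We put $\CS_\infty=0$ and omit the index when $\beta$ is fixed. The \emph{Ruelle operator} $\CL$ preserves $C(K)$, where its spectral radius is $\rho(\beta)=\lim_n\|\CL^n1\|_\infty^{1/n}$. Both operators act on measures, by $(\CL^*\tau)(f)=\tau(\CL f)$ and $(\CS^*\tau)(f)=\tau(\CS f)$. Since $e\geq1$ on $\CG$, and since $U$ avoids $C$ and is mapped into itself by each $\gamma_j$, induction on $n$ gives
\begin{equation}\label{eq:compare}
\CS^nf\leq\CL^nf\ \text{ on }K,\qquad\CS^nf=\CL^nf\ \text{ on }U\qquad(f\geq0).
\end{equation}

For the gauge action, the following formula is \cite[Theorem~4.2]{IKW}.

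\begin{lemma}\label{lem:F}
$\CF_\beta\tau=\CS_\beta^*\tau$ for every finite positive measure $\tau$ and every $\beta\in(0,\infty]$.
\end{lemma}

\begin{proof}
Let $\beta<\infty$, $a\in C(K)_+$ and $T=\phi(a)e^{-\beta D}$. By \eqref{eq:tr}, $\tr(T)=\CS a$ and $\sum_{k\leq n}\langle u_k,Tu_k\rangle=\tr(TP_n)$. On each finite-dimensional space $X_y$ we have $(P_n)_y\to1$, so $\tr(TP_n)$ increases pointwise to $\tr(T)$. Monotone convergence gives $\Tr_\tau(T)=\tau(\CS a)$.
\end{proof}

We call a finite positive measure $\tau$ \emph{subinvariant} if $\CS^*\tau\leq\tau$. By regularity of measures, (K2) says exactly that $\tau$ is subinvariant. In that case $\tau(\CS^nf)\leq\tau(f)$ for all $n$ and all bounded Borel $f\geq0$.

\begin{lemma}\label{lem:critical}
The function $\rho$ is strictly decreasing, and $\rho(\beta_c)=1$ for a unique $\beta_c>0$.
\end{lemma}

\begin{proof}
Choose constants with $1<r\leq h_j\leq s$ for all $j$. For $t\geq0$ we have $s^{-nt}\CL_\beta^n1\leq\CL_{\beta+t}^n1\leq r^{-nt}\CL_\beta^n1$, so
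\[
s^{-t}\rho(\beta)\leq\rho(\beta+t)\leq r^{-t}\rho(\beta).
\]
Hence $\rho$ is continuous and decreases strictly from $\rho(0)=d>1$ towards $0$.
\end{proof}

The number $\beta_c$ is the \emph{critical inverse temperature}. We begin with $\beta>\beta_c$.

\begin{proposition}\label{prop:large}
Let $\beta\in(\beta_c,\infty]$. Then $1-\CS^*$ has an inverse $R$ on $C(K)^*$, so no KMS state is of infinite type. The restrictions of the extreme points of $K_\beta(\CT_\Gamma)$ are the distinct measures $R\delta_y/(R\delta_y)(1)$ with $y\in K$. For $K_\beta(\CO_\Gamma)$, they are those with $y\in B_0$.
\end{proposition}

\begin{proof}
Either $\CS=0$, or $\|(\CS^*)^n\|\leq\|\CL^n1\|_\infty$ and $\rho(\beta)<1$. So $R=\sum_{n\geq0}(\CS^*)^n$ converges in norm to a positive inverse of $1-\CS^*$. Thus $R$ maps the cone of positive measures linearly and bijectively onto the cone of subinvariant measures. For $\nu\geq0$, the measure $R\nu$ satisfies (K1) if and only if $\nu$ annihilates $J_X$. By Lemma~\ref{lem:ideal}, this means that $\nu$ is concentrated on $B_0$.

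The extreme probability measures in a cone of positive measures correspond to its extreme rays, and $R$ preserves extreme rays. For the cone of all positive measures on $K$, or on $B_0$, these are the rays through the Dirac measures. Now apply Theorem~\ref{thm:LN}.
\end{proof}

The remaining values of $\beta$ are handled by the following estimate.

\begin{lemma}\label{lem:harnack}
For $\beta\in(0,\infty)$ there are a probability measure $\mu$ with $\CL^*\mu=\rho(\beta)\mu$ and a constant $M$ such that
\begin{equation}\label{eq:harnack}
\rho(\beta)^n\mu(a)\leq M\,\CL^n\big(a+\omega(a,c^n)\big)(x)\qquad(a\in C(K)_+,\ x\in K,\ n\geq1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\CL^na(x)=\sum_{|w|=n}p_w(x)\,a(\gamma_w(x))$, where for $w=(j_1,\ldots,j_n)$
\[
p_w(x)=\prod_{k=1}^nh_{j_k}\big(\gamma_{(j_1,\ldots,j_k)}(x)\big)^{-\beta}.
\]
Define $M$ by $\log M=\beta\sum_{j=1}^d\sum_{k\geq1}\omega(\log h_j,c^k)$. This is finite by Dini-continuity, because $\omega(f,c^k)\log(1/c)\leq\int_{c^k}^{c^{k-1}}\omega(f,t)\,dt/t$. The image of a word of length $k$ has diameter at most $c^k$. So for $x,y\in K$ and $|w|=n$ we have $p_w(y)\leq Mp_w(x)$ and $a(\gamma_w(y))\leq a(\gamma_w(x))+\omega(a,c^n)$. Summing over $w$ gives
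\begin{equation}\label{eq:distortion}
\CL^na(y)\leq M\,\CL^n\big(a+\omega(a,c^n)\big)(x).
\end{equation}

The map $\nu\mapsto\CL^*\nu/\nu(\CL1)$ on probability measures is weak*-continuous, so it has a fixed point $\mu$ by the Schauder--Tychonoff theorem. Write $\CL^*\mu=\lambda\mu$. By \eqref{eq:distortion} with $a=1$,
\[
\lambda^n=\mu(\CL^n1)\leq\max\CL^n1\leq M\min\CL^n1\leq M\lambda^n,
\]
so $\lambda=\rho(\beta)$. Integrating \eqref{eq:distortion} in $y$ against $\mu$ gives \eqref{eq:harnack}.
\end{proof}

\begin{lemma}\label{lem:dominate}
Assume the escape condition. Let $\beta\in(0,\beta_c]$, and let $\mu$ be as in Lemma~\ref{lem:harnack}. If $\tau$ is a non-zero subinvariant measure, then $\tau(U)>0$, $\beta=\beta_c$ and $\tau\geq M^{-1}\tau(U)\mu$.
\end{lemma}

\begin{proof}
We have $\CS^n1_U(x)>0$ whenever $\gamma_w(x)\in U$ for some word $w$ of length $n$. By the escape condition, $\sum_{n\geq0}\CS^n1_U>0$ everywhere. Hence $0<\tau(\CS^n1_U)\leq\tau(U)$ for some $n$.

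Let $a\in C(K)_+$ and $a_n=a+\omega(a,c^n)$. Integrating \eqref{eq:harnack} over $x\in U$ and using \eqref{eq:compare}, we get
\[
\rho(\beta)^n\,\tau(U)\,\mu(a)\leq M\int_U\CL^na_n\,d\tau=M\int_U\CS^na_n\,d\tau\leq M\tau(a_n).
\]
The right-hand side tends to $M\tau(a)$. Taking $a=1$ shows that $\rho(\beta)\leq1$, so $\beta=\beta_c$ and $\rho(\beta)=1$. Letting $n\to\infty$ for general $a$ then gives $\tau(U)\mu\leq M\tau$.
\end{proof}

\begin{proposition}\label{prop:critical}
Assume the escape condition. Let $\beta=\beta_c$, and let $\mu$ be as in Lemma~\ref{lem:harnack}. Then $\CS^*\mu=\mu$, and every subinvariant measure is a multiple of $\mu$.
\end{proposition}

\begin{proof}
Since $\CS^*\mu\leq\CL^*\mu=\mu$, the measure $\mu$ is subinvariant, and so $\mu(U)>0$ by Lemma~\ref{lem:dominate}. Its restriction $\mu|_U$ is subinvariant too: for $f\geq0$, the inclusions $\gamma_j(U)\subseteq U$ give $1_U\CS f\leq\CS(1_Uf)$, whence $\mu(1_U\CS f)\leq\mu(1_Uf)$. By Lemma~\ref{lem:dominate}, $\mu|_U$ dominates a positive multiple of $\mu$. Therefore $\mu$ is concentrated on $U$, and \eqref{eq:compare} yields $\CS^*\mu=\CL^*\mu=\mu$.

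Let $\tau$ be subinvariant, and let $t\geq0$ be the largest number with $\tau\geq t\mu$. Because $\CS^*\mu=\mu$, the measure $\tau-t\mu$ is subinvariant. By the choice of $t$ it dominates no positive multiple of $\mu$, so it is zero by Lemma~\ref{lem:dominate}.
\end{proof}

We can now deduce de Castro's theorem.

\begin{theorem}\label{thm:KMS}
Let $\Gamma$ be a contractive iterated function system of $d\geq2$ maps, with attractor $K$, that satisfies the finite branch condition. Let $H=(h_1,\ldots,h_d)$ be a compatible family of continuous functions $h_j>1$ with Dini-continuous logarithms. Consider the generalized gauge action given by $H$, and let $\beta_c$ be its critical inverse temperature.
\begin{enumerate}[(i)]
\item For $\beta\in(\beta_c,\infty]$, neither $K_\beta(\CT_\Gamma)$ nor $K_\beta(\CO_\Gamma)$ contains a state of infinite type. The extreme points of $K_\beta(\CT_\Gamma)$ are in bijection with $K$. Those of $K_\beta(\CO_\Gamma)$ are in bijection with $B_0$, which is the set $B$ of all branched points if no branched value is isolated in $K$.
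\end{enumerate}
If $\Gamma$ also satisfies the escape condition, then $B_0=B$ and the following hold.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item For $\beta\in(0,\beta_c)$, both $K_\beta(\CT_\Gamma)$ and $K_\beta(\CO_\Gamma)$ are empty.
\item There is a unique state $\mu$ on $C(K)$ with $\CL_{\beta_c}^*\mu=\mu$. Each of $K_{\beta_c}(\CT_\Gamma)$ and $K_{\beta_c}(\CO_\Gamma)$ consists of a single state, which restricts to $\mu$ and is of infinite type.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{prop:large}, and the equality $B_0=B$ is in Remark~\ref{rem:isolated}. For $\beta<\beta_c$, no state satisfies (K2) by Lemma~\ref{lem:dominate}, so Theorem~\ref{thm:LN} gives (ii).

For $\beta=\beta_c$, Proposition~\ref{prop:critical} shows that the measure $\mu$ of Lemma~\ref{lem:harnack} is the only state satisfying (K2), and that $\CF_\beta\mu=\mu$. In particular, $\mu$ satisfies (K1). Any state fixed by $\CL^*$ is subinvariant by \eqref{eq:compare}, and so equals $\mu$. Theorem~\ref{thm:LN} now gives (iii).
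\end{proof}

\begin{remark}
The proof uses the finiteness of $C$ only through Lemma~\ref{lem:ideal}. Parts (ii) and (iii), and part (i) for $\CT_\Gamma$, therefore hold without the finite branch condition.
\end{remark}

\begin{example}[Tent map]
Take $K=[0,1]$, $\gamma_1(y)=y/2$ and $\gamma_2(y)=1-y/2$. Here $C=\{1\}$, $B=B_0=\{1/2\}$ and $U=(0,1)$. The orbits of $0$ and $1$ contain $1/2$, so the escape condition holds. For any $H$ as in Theorem~\ref{thm:KMS}, the algebra $\CO_\Gamma$ thus has exactly one KMS state for each $\beta\in[\beta_c,\infty]$ and none for $0<\beta<\beta_c$. For the gauge action, $\beta_c=\log2$ and $\mu$ is Lebesgue measure, as in \cite{IKW,KW2}.
\end{example}

\begin{example}[An isolated branched value]\label{ex:isolated}
Let $K$ be a point and $d=2$. Then $X\cong\cn$, and $\sigma$ is a non-trivial rotation flow on $\CO_\Gamma\cong C(\mathbb{T})$, which has no KMS state for any $\beta\in(0,\infty]$. Here $B=K$, while $B_0=\emptyset$. In general $B_0\subseteq B$ are finite sets, so the parametrization by $B$ stated in \cite{dC} holds exactly when $B_0=B$. Theorem~\ref{thm:KMS} therefore contains every case in which that statement is true.
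\end{example}

\begin{thebibliography}{99}

\bibitem{AHR}
Z.~Afsar, A.~an Huef and I.~Raeburn,
\emph{KMS states on C*-algebras associated to local homeomorphisms},
Internat. J. Math. \textbf{25} (2014); arXiv:1402.5712.

\bibitem{Bow}
R.~Bowen,
\emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms},
Lecture Notes in Math. 470, Springer, 1975.

\bibitem{dC}
G.~G. de~Castro,
\emph{KMS states for generalized gauge actions on C*-algebras associated with self-similar sets},
Ergodic Theory Dynam. Systems \textbf{43} (2023). Numbering as in arXiv:2109.03050.

\bibitem{CLS}
L.~Cioletti, A.~O. Lopes and M.~Stadlbauer,
\emph{Ruelle operator for continuous potentials and DLR-Gibbs measures},
arXiv:1608.03881.

\bibitem{Ex}
R.~Exel,
\emph{KMS states for generalized gauge actions on Cuntz--Krieger algebras (an application of the Ruelle--Perron--Frobenius theorem)},
Bull. Braz. Math. Soc. \textbf{35} (2004), 1--12.

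\bibitem{FL}
A.~H. Fan and K.-S. Lau,
\emph{Iterated function system and Ruelle operator},
J. Math. Anal. Appl. \textbf{231} (1999), 319--344.

\bibitem{IKW}
M.~Izumi, T.~Kajiwara and Y.~Watatani,
\emph{KMS states and branched points},
Ergodic Theory Dynam. Systems \textbf{27} (2007), 1887--1918.

\bibitem{KW2}
T.~Kajiwara and Y.~Watatani,
\emph{KMS states on C*-algebras associated with self-similar sets},
arXiv:math/0405514.

\bibitem{KW1}
T.~Kajiwara and Y.~Watatani,
\emph{C*-algebras associated with self-similar sets},
J. Operator Theory \textbf{56} (2006), 225--247.

\bibitem{KR}
A.~Kumjian and J.~Renault,
\emph{KMS states on C*-algebras associated to expansive maps},
Proc. Amer. Math. Soc. \textbf{134} (2006), 2067--2078.

\bibitem{LN}
M.~Laca and S.~Neshveyev,
\emph{KMS states of quasi-free dynamics on Pimsner algebras},
J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{MMS}
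M.~Mampusti, A.~Mundey and N.~Seaton,
\emph{Intrinsic Hutchinson measures and KMS states for iterated function systems with large overlaps},
arXiv:2610.09741.

\bibitem{MT}
P.~S. Muhly and M.~Tomforde,
\emph{Topological quivers},
Internat. J. Math. \textbf{16} (2005), 693--755.

\bibitem{Pim}
M.~V. Pimsner,
\emph{A class of C*-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb{Z}$},
in Free probability theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\bibitem{Wal}
P.~Walters,
\emph{Convergence of the Ruelle operator for a function satisfying Bowen's condition},
Trans. Amer. Math. Soc. \textbf{353} (2001), 327--347.

\end{thebibliography}

\end{document}
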